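\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Opt}{\mbox{\sc Opt}}
\newcommand{\GD}{\mbox{\sc GreedyDual}}
\newcommand{\Mark}{\mbox{\sc Mark}}
\newcommand{\LL}{\mbox{\sc Landlord}}
\newcommand{\LRU}{\mbox{\sc Lru}}
\newcommand{\FIFO}{\mbox{\sc Fifo}}
\newcommand{\FWF}{\mbox{\sc Fwf}}

\begin{document}

\title{Counting Proofs for {\sc GreedyDual}\\ and\\ Loose Competitiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Young proved two results about on-line caching. The first is that \GD\ is
$\frac{k}{k-h+1}$-competitive for weighted caching. The second is that
conservative paging strategies are loosely $c(k)$-competitive when
$c(k)/\ln k\to\infty$, and that the randomized marking algorithm is loosely
$c(k)$-competitive when $c(k)-2\ln\ln k\to\infty$.

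We derive both from one inequality, proved by a direct charging argument. The
first result follows at once, with no linear program or potential function.
For the second, we group the cache sizes by their optimal cost, to within a
factor of two, and discard the first few sizes in each group. Every strategy
in question does well at the sizes that remain. The argument keeps the
constant $2$ for the marking algorithm, which Young's later simplification
loses, and it needs no monotonicity assumption on $c$.
\end{abstract}

There are four sections. The definitions, the results, and a comparison with
earlier proofs are in \S1. The charging argument for \GD\ is in \S2, and the
grouping argument for loose competitiveness is in \S3. In \S4 we note two
further uses of the same arguments.

\section{Introduction}

In {\em weighted caching}, a sequence of requests to items must be served
using a cache that has $k$ slots and is initially empty. A request to an item
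outside the cache is a {\em fault}. The item must then be loaded, and if the
cache is full something must first be evicted. Items are loaded and evicted
only at faults. Evicting $p$ costs $w(p)\ge0$, and loading is free.
{\em Paging} is the case $w\equiv1$. An {\em on-line} strategy chooses its
evictions without seeing future requests.

Our subject is Young's paper \cite{Y94}, whose model this is. We prove both of
its main results, using no earlier theorem. The request sequence $r$ is
suppressed in our notation:
\begin{itemize}
\item $X(k)$ is the (expected) cost of strategy $X$ on $r$ with $k$ slots. The
sequence does not depend on the random choices of $X$.
\item $\Opt(h)$ is the least cost of serving $r$ off-line with $h$ slots. It
is nonincreasing in $h$.
\item $X$ is {\em $c(h,k)$-competitive} if $X(k)\le c(h,k)\Opt(h)$ for all $r$
and all $1\le h\le k$.
\end{itemize}
Besides \GD, which is described in \S2, we consider the following paging
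strategies.
\begin{itemize}
\item A {\em conservative} strategy evicts nothing before its cache is full,
and evicts at most $k$ times during any stretch of consecutive requests to at
most $k$ distinct items. Examples are ``least recently used'' (\LRU) and
``first in first out'' (\FIFO).
\item \FWF\ (``flush when full'') evicts all $k$ items whenever a fault finds
the cache full.
\item \Mark\ \cite{FKLMSY} marks each item as it serves a request to it. When
a fault finds the cache full, it first erases the marks if all $k$ cached
items are marked, and then evicts a uniformly random unmarked item.
\end{itemize}

\subsection{One inequality for weighted caching}

\GD\ keeps values for its cached items and from time to time lowers them all
by a common amount. Let $T$ be the sum of these amounts. In \S2 we show that
\GD\ pays at most $kT$, and that
\begin{equation}\label{key}
(k-h+1)\,T\;\le\;\Opt(h)\qquad(1\le h\le k).
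\end{equation}
Hence \GD\ is $\frac{k}{k-h+1}$-competitive, which is Corollary~2.3 of
\cite{Y94}.

This ratio is due to Sleator and Tarjan \cite{ST} for paging, and to Chrobak,
Karloff, Payne and Vishwanathan \cite{CKPV} for weighted caching with $h=k$.
Young's first proof maintains two invariants for a solution of the dual of a
$k$-server linear program. His second \cite{Y02}, for the more general
algorithm \LL, is the simplest we know for all $h\le k$. It supplies a
potential function and checks it against six kinds of step.

The charging idea in \S2 is not ours. Cao and Irani \cite{CI} compare both
costs with the total lowering, for $h=k$ and one version of the algorithm. We
charge $k-h+1$ items where they need one, and we cover every version.
Inequality (\ref{key}) can also be read as weak duality for a covering
program. For analyses of that kind, see Cohen and Kaplan \cite{CK} and Bansal,
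Buchbinder and Naor \cite{BBN}; see also Koufogiannakis and Young \cite{KY}.

\subsection{Most cache sizes are good}

\begin{itemize}
\item $X$ is {\em loosely $c(k)$-competitive} if, for every $d>0$ and every
$r$, all but $o(n)$ of the sizes $k\in\{1,\dots,n\}$ satisfy
\begin{equation}\label{loose}
X(k)\;\le\;\max\{c(k)\Opt(k),\ \Opt(1)/n^d\},
\end{equation}
with the $o(n)$ bound uniform in $r$.\footnote{The definition in \cite{Y94}
counts the $k$ for which $X(k)$ is at least this maximum plus a constant $b$.
Ours implies it for every $b>0$.}
\end{itemize}
In \S3 we prove this for conservative strategies, \FWF\ and \GD\ when
$c(k)/\ln k\to\infty$, and for \Mark\ when $c(k)-2\ln\ln k\to\infty$. This
contains Corollary~3.5 of \cite{Y94}, without its monotonicity hypotheses. We
also recover the counting theorem behind that corollary, Theorem~3.2 of
\cite{Y94}.

The original proof (see also \cite{Y91}) merges phases to show that their
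number falls as the cache grows. It then extracts a well-spaced subsequence of
bad sizes and proves geometric decay along it. Young \cite{Y02} later replaced
the merging by the ratio $\frac{k}{k-h+1}$, and Roughgarden \cite{R} gives a
short exposition for \LRU. Both keep the subsequence and the chain of
inequalities. For \Mark, the proof in \cite{Y02} also imports a separate
analysis for $h<k$, and the bound it states has leading term $2e\ln\ln n$ in
the present setting. We know of no proof of the constant $2$ other than the
original.

Our proof names the exceptional sizes in advance, by looking only at $\Opt$.
Each other size is then handled by a single use of (\ref{key}). There is no
merging, subsequence or chain, and one argument serves the deterministic and
randomized cases. We keep Young's idea that a cost can fall by a constant
factor only logarithmically often before it is negligible. Combining the
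Sleator--Tarjan bound with a slowly varying cost is also familiar from the
regularity condition of Frigo, Leiserson, Prokop and Ramachandran \cite{FLPR}.
Our estimate for \Mark\ within a phase is that of Fiat et al.\ \cite{FKLMSY},
with the last sum bounded differently.

\section{\GD}

We recall the algorithm, with all the freedom it has in \cite{Y94}, and then
compare each of the two costs with $T$.

\subsection{The algorithm}

Each cached item $p$ carries two values $L[p]\le H[p]$. A request to $v$ is
handled as follows.
\begin{itemize}
\item If $v$ is cached, set $H[v]\leftarrow w(v)$.
\item Otherwise:
\begin{enumerate}
\item If the cache is full, subtract a common $\Delta\ge0$ from all the
values, so that afterwards $\min L\le0\le\min H$. Then evict any $p$ with
$L[p]\le0$.
\item Load $v$ and set $L[v]\leftarrow H[v]\leftarrow w(v)$.
\end{enumerate}
\end{itemize}
The choice $\Delta=\min H$ is always allowed. A {\em run} is an execution on
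$r$ with any allowed choices, and its {\em total} $T$ is the sum of its
$\Delta$'s.

\subsection{Analysis of the algorithm}

Fix a run with $k$ slots.

\begin{lemma}\label{upper}
The run costs at most $kT$.
\end{lemma}
\begin{proof}
Between the loading of $p$ and its eviction, $L[p]$ falls by at least $w(p)$.
All the $L$ values together fall by $kT$.
\end{proof}

\begin{lemma}\label{lower}
For $1\le h\le k$, we have $(k-h+1)T\le\Opt(h)$.
\end{lemma}
\begin{proof}
Let \Opt, with $h$ slots, serve each request first. When \GD\ lowers its
values by $\Delta$, \Opt\ holds the requested item and \GD\ does not. So at
least $k-h+1$ of \GD's $k$ items are missing from \Opt's cache. Each of them
has been evicted by \Opt\ since it was last requested; charge $\Delta$ to each
of these evictions. The charges sum to at least $(k-h+1)T$.

All charges to one eviction of an item $p$ fall after the same request to $p$
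and before the next. In that period $H[p]$ starts at $w(p)$, never rises,
drops by the amount of each charge, and stays nonnegative. So the eviction is
charged at most its cost $w(p)$.
\end{proof}

\begin{corollary}
\GD\ is $\frac{k}{k-h+1}$-competitive.
\end{corollary}

\section{Loose Competitiveness}

We first show that, at most cache sizes, either the optimal cost is negligible
or $T$ is a small fraction of it. We then bound the cost of each paging
strategy in terms of $T$, and combine the two facts.

\begin{theorem}\label{group}
Fix $x>0$, $0<\epsilon\le1$, and a sequence with $\Opt(1)>0$. There is a set
$E$ of at most $x(1+\log_2\frac1\epsilon)$ sizes such that every $k\notin E$
satisfies one of the following:
\begin{itemize}
\item[\rm(a)] $\Opt(k)<\epsilon\,\Opt(1)$;
\item[\rm(b)] $k\ge x$, and every run with $k$ slots has $xT<2\,\Opt(k)$.
\end{itemize}
\end{theorem}
\begin{proof}
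Group the sizes that fail (a) by the value of
$\lfloor\log_2(\Opt(1)/\Opt(k))\rfloor$. There are at most
$1+\log_2\frac1\epsilon$ groups. From a group with least member $h$, put into
$E$ the members $k$ with $k-h+1<x$; there are fewer than $x$ of them. Any
other member has $k\ge x$ and, by Lemma~\ref{lower},
\[
xT\;\le\;(k-h+1)T\;\le\;\Opt(h)\;<\;2\,\Opt(k).\qedhere
\]
\end{proof}

For paging we use the customary terms of \cite{FKLMSY}. Given $k$:
\begin{itemize}
\item The {\em phases} are obtained by repeatedly cutting from $r$ the longest
prefix that requests at most $k$ distinct items. $P(k)$ is the number of
phases after the first.
\item In a phase after the first, the {\em old} items are the $k$ items
requested in the preceding phase. Any other item requested in the phase is
{\em new}.
\end{itemize}
A conservative strategy, like \FWF, pays nothing in the first phase and at
most $k$ in each later one. Its cost is therefore at most $kP(k)$.

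Moreover, {\em $P(k)$ is the total of a run}. Indeed, \Mark\ is \GD\ with unit
weights, $\Delta=\min H$, and a random victim among the items with $H=0$; the
marked items are those with $H=1$. By induction, the marked items are exactly
those requested so far in the current phase. Thus $\Delta=1$ at the first
request of each phase after the first, and $\Delta=0$ at all other times. So
$T=P(k)$, whatever the random choices.

\begin{lemma}\label{mark}
For $0<x\le k$, we have $\Mark(k)\le xP(k)+2\ln(k/x)\,\Opt(k)$.
\end{lemma}
\begin{proof}
The first phase is free. Consider a later phase, with $m$ new items. \Mark\
begins it holding the old items, and faults at most once on each item. The new
items cost $m$.

Consider the first request in the phase to some old item. Let $u$ be the
number of old items not yet requested in the phase, including this one. The
cache is full, so the number of old items missing from it equals the number of
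new items seen so far, which is at most $m$. The missing items are among these
$u$, which \Mark\ has treated symmetrically. So the request faults with
probability at most $m/u$. At most $k-m$ old items are requested, so $u$ takes
distinct values in $\{m+1,\dots,k\}$. The expected cost of the phase is thus
at most
\[
m+\sum_{u=m+1}^{k}\frac mu
\;=\;\sum_{u=1}^{k}\min\Bigl\{1,\frac mu\Bigr\}
\;\le\;\int_0^x du+\int_x^k\frac mu\,du
\;=\;x+m\ln\frac kx .
\]

This phase and its predecessor request $k+m$ distinct items, so \Opt\ evicts
at least $m$ times during the two. Each eviction lies in at most two such
pairs of phases, so the $m$'s sum to at most $2\,\Opt(k)$. Summing over the
phases gives the lemma.
\end{proof}

It remains to choose $x$ and $\epsilon$.

\begin{corollary}\label{main}
Let $c$ be a positive function. If $c(k)/\ln k\to\infty$, then every
conservative paging strategy, \FWF, and \GD\ (for arbitrary weights) are
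loosely $c(k)$-competitive. If $c(k)-2\ln\ln k\to\infty$, then \Mark\ is
loosely $c(k)$-competitive.
\end{corollary}
\begin{proof}
Let $X$ be one of these strategies. For each $k$ there is a run whose total
$T$ satisfies $X(k)\le kT$: for \GD\ and \Mark\ this is Lemma~\ref{upper}, and
for the others $T=P(k)$. By Lemma~\ref{lower} with $h=k$,
\begin{equation}\label{crude}
X(k)\;\le\;kT\;\le\;k\,\Opt(k).
\end{equation}
In particular we may assume $\Opt(1)>0$, since otherwise all costs vanish.

Let $f(k)=k\,e^{1-c(k)/2}$ for \Mark, and $f(k)=2k/c(k)$ otherwise. In both
cases the hypothesis says that $f(k)=o(k/\ln k)$. Given $d$ and $n$, apply
Theorem~\ref{group} with
\[
\epsilon=n^{-(d+1)},\qquad x=\max_{k\le n}f(k).
\]
Since $k/\ln k$ eventually increases to infinity, $x=o(n/\ln n)$. Hence
$|E|\le x(1+(d+1)\log_2n)=o(n)$, uniformly in $r$.

Take any $k\le n$ outside $E$. In case (a), inequality (\ref{crude}) gives
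$X(k)<\Opt(1)/n^d$. In case (b), we use $x\ge f(k)$. For the strategies other
than \Mark,
\[
X(k)\;\le\;kT\;<\;\frac{2k}{x}\,\Opt(k)\;\le\;c(k)\Opt(k).
\]
For \Mark, Lemma~\ref{mark} and $T=P(k)$ give
\[
\Mark(k)\;<\;\Bigl(2+2\ln\frac kx\Bigr)\Opt(k)\;\le\;c(k)\Opt(k).
\]
So (\ref{loose}) holds.
\end{proof}

This completes the proofs of the two main results. Young's Theorem~3.2, which
we have not needed, is another case of Theorem~\ref{group}. It states the
following bound in the form $O(M\ln\frac1\epsilon)$.

\begin{corollary}
Let $M>0$ and $0<\epsilon\le1$, and fix a paging sequence with $P(1)>0$. At
most $2M(1+\log_2\frac1\epsilon)$ sizes $k$ have both $P(k)\ge\epsilon P(1)$
and an average of at most $M$ new items per phase after the first.
\end{corollary}
\begin{proof}
Take such a $k$. Lemma~\ref{lower} gives
$\Opt(k)\ge P(k)\ge\epsilon P(1)=\epsilon\,\Opt(1)$, so (a) fails. Off-line,
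one can always evict an item that is not requested anywhere in the current
phase. This strategy starts each later phase holding the old items and pays
only once per new item. Hence $\Opt(k)\le MP(k)$, and (b) fails for $x=2M$.
So $k\in E$.
\end{proof}

\section{Concluding Remarks}

The generalizations in \cite{Y02} do not call for longer arguments.

Suppose first that items have integer sizes. \LL\ lowers the value of each
cached item by $\Delta$ times its size, and does so only when the cached items
and the requested item have total size at least $k+1$. \Opt\ holds the
requested item, so the cached items that \Opt\ lacks have total size at least
$k-h+1$. With each charge multiplied by the item's size, the proofs of
Lemmas~\ref{upper} and~\ref{lower} carry over, for costs paid on eviction.

Grouping also yields the constant loose ratio of \cite[Theorem~2]{Y02}. Let
$X$ be any $\frac{k}{k-h+1}$-competitive strategy, let $W\ge X(k)$ be the
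total weight of all requests, and let $0<\epsilon<1$ and $c>0$. Group the
sizes $k\le n$ with $X(k)>\max\{c\,\Opt(k),\epsilon W\}$ by the value of
$\lfloor\ln(W/X(k))\rfloor$. For $h\le k$ in one group,
\[
(k-h+1)X(k)\;\le\;n\,\Opt(h)\;<\;\frac nc\,X(h)\;<\;\frac{en}{c}\,X(k).
\]
Each of the at most $\ln(e/\epsilon)$ groups therefore has fewer than $en/c$
members. For $c=(e/\delta)\ln(e/\epsilon)$ there are at most $\delta n$ such
sizes in all, as Young showed.

The set $E$ of Theorem~\ref{group} depends only on the optimal costs, so for
given $x$ and $\epsilon$ it serves all of our strategies at once. For the same
reason, the argument cannot separate \LRU\ from \FWF. The question in
\cite{Y02} of whether \LRU\ has the smaller loose ratio would need a finer
measure of its cost than $kT$.

\end{document}
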